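\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\Large Co-ownership turns property into priority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When indivisible objects are privately or publicly owned, top trading cycles lets owners trade and is strategy-proof, efficient, and consistent. We show that co-ownership leaves no room for such a mechanism, and we determine what takes its place. Call a mechanism \emph{weakly consistent} if the departure of a group with objects of its own never causes an object in use to fall vacant. In the co-ownership model of Balbuzanov and Kotowski (2019), a mechanism is individually rational, non-wasteful, strategy-proof, weakly consistent, and independent of unwanted objects if and only if it is deferred acceptance with fixed priorities that rank each object's owners first. Neither priorities nor stability is assumed. One shared object is enough: a mechanism that satisfies the axioms whenever at most one object is shared, by just two owners, must run deferred acceptance even in the Shapley--Scarf housing market. Giving up incentives does not recover efficiency, since no mechanism at all is individually rational, Pareto efficient, and weakly consistent.
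\end{abstract}

\section{Introduction}

Two algorithms dominate the allocation of indivisible objects without money, and they embody different ideas of what it is to have a claim on an object. Under top trading cycles (TTC), a claim is \emph{property}: its holder may consume the object or give it up in return for another. Under deferred acceptance (DA), a claim is a \emph{priority}: it decides who prevails at that object and buys nothing anywhere else. Where claims derive from ownership, theory has favored TTC. It is the only individually rational, Pareto efficient, and strategy-proof mechanism in the housing market of Shapley and Scarf (1974), by the theorem of Ma (1994). When some objects are public, these axioms together with consistency and a neutrality condition single out its extension, the ``you request my house--I get your turn'' (YRMH-IGYT) mechanism (Abdulkadiro\u{g}lu and S\"onmez, 1999; S\"onmez and \"Unver, 2010).

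These results assume \emph{simple ownership}, under which an object belongs either to one agent or to all. Balbuzanov and Kotowski (2019) allow any group to own an object. Zhang (2025) studies consistency in their model: if a group leaves with objects that belong to it alone, the recommendation for the others should stand. He proves that a nonempty solution that is consistent, individually rational, and Pareto efficient has no strategy-proof selection. This rules out one combination of goals and leaves open what a designer can achieve. She might hope to keep TTC where ownership is simple, and to sacrifice some efficiency only where shared objects are involved.

We show that this hope fails, by characterizing the mechanisms available to her. We replace efficiency by non-wastefulness, and we keep only a trace of consistency: after a group leaves with objects of its own, the remaining objects that were in use must still be in use, by anyone. We also ask that the mechanism ignore objects that nobody wants. Theorem~\ref{thm:main} states that the individually rational and strategy-proof mechanisms with these properties are exactly the \emph{owner-first DA mechanisms}. Each object has a fixed ranking of agents, its owners are moved to the top, and agents propose. Owning an object therefore matters at that object and nowhere else.

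The conclusion comes from co-ownership. Under simple ownership, YRMH-IGYT satisfies all of our axioms and is moreover efficient and fully consistent (Proposition~\ref{prop:simple}). Enlarge that domain by allowing one object per economy to have two owners. Then every mechanism that satisfies the axioms is owner-first DA on all economies with simple ownership, although these economies contain no such object (Theorem~\ref{thm:one}). In particular, it cannot be TTC in the housing market. The loss can be total: an agent who owns nothing and receives nothing can prevent every trade among any number of private owners (Corollary~\ref{cor:notrade}).

A designer might instead give up incentives in order to keep efficiency. This fails too. By Theorem~\ref{thm:impossible}, no mechanism, manipulable or not, is individually rational, Pareto efficient, and weakly consistent. The consistent cores proposed for this model are thus multi-valued by necessity, since no way of breaking their ties is consistent.

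Section~\ref{sec:prelim} gives the model and the axioms. Section~\ref{sec:main} presents the characterization and the idea of its proof. Section~\ref{sec:one} treats a single shared object, Section~\ref{sec:impossible} drops strategy-proofness, and Section~\ref{sec:conclusion} concludes. The appendix contains the proofs.

\subsection*{Related literature}

The closest paper is Zhang (2025), whose model and reduced economies we use. To show that his impossibility needs efficiency, he observes that stable matchings for owner-first priorities form a consistent solution with a DA selection. That observation gives the easy direction of Theorem~\ref{thm:main}; our contribution is the converse. He imposes consistency on a multi-valued solution, whereas we impose a much weaker condition on the mechanism itself, so our results do not subsume his theorem. Klaus, Chen, and Tri\^eu (2026) find another discontinuity at the boundary of simple ownership: with one properly co-owned object, serial TTC algorithms no longer generate the whole exclusion core.

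Kojima and Manea (2010) and Ehlers and Klaus (2014, 2016) characterize DA without exogenous priorities, in models without ownership. They use conditions such as population monotonicity or consistent resolution of conflicts between two agents. Such conditions exclude trading directly, since under YRMH-IGYT a tenant may win a conflict only because a third agent requests her house. Our axioms all admit YRMH-IGYT on its own domain, and our main task is to prove that third agents are irrelevant to a conflict. We follow Ehlers and Klaus in reading priorities off two-agent conflicts. The last step of our proof is a standard truncation argument in the manner of Alcalde and Barber\`a (1994). Adding agents to an economy in order to remove them later is a familiar use of consistency (Peleg, 1985; Thomson, 2011).

With existing tenants, consistency and efficiency have led to TTC mechanisms (S\"onmez and \"Unver, 2010; Karakaya, Klaus, and Schlegel, 2019). Yet DA with top priority for incumbents is used in practice. Guillen and Kesten (2012) show that it is equivalent to the NH4 housing mechanism at MIT, and Combe, Tercieux, and Terrier (2022) study its use in teacher assignment. Our results give this kind of mechanism a foundation that starts from ownership and makes no appeal to fairness.

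\section{Preliminaries}\label{sec:prelim}

\subsection{Economies and mechanisms}

There are infinite sets $\mathcal I$ of potential agents and $\mathcal O$ of potential objects. An \emph{economy} $\Gamma=(I,O,\succ_I,\{C_o\}_{o\in O})$ has a finite nonempty set of agents $I\subseteq\mathcal I$ and a finite set of objects $O\subseteq\mathcal O$. Each object $o$ has a nonempty set of \emph{owners} $C_o\subseteq I$. Each agent $i$ has a strict preference $\succ_i$ over $O\cup\{o^*\}$, where $o^*$ stands for receiving nothing. An object is \emph{private} if it has one owner, \emph{public} if $C_o=I$, and \emph{shared} if it is neither. An economy without shared objects has \emph{simple ownership}. The set of all economies is $\mathcal E$.

An agent \emph{lists} the objects she prefers to $o^*$. We say that she has the list $(a,b)$ if she lists exactly $a$ and $b$, in that order, and that she \emph{abstains} if she lists nothing.

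An \emph{allocation} $\mu$ gives each agent $i$ an assignment $\mu(i)\in O\cup\{o^*\}$ and gives no object of $O$ to two agents. It is \emph{individually rational} if each agent weakly prefers her assignment to $o^*$ and to each of her private objects. It is \emph{non-wasteful} if no agent prefers an unassigned object to her assignment. It is \emph{Pareto efficient} if no other allocation is weakly preferred by all agents. Individual rationality makes no reference to shared objects.

A \emph{mechanism} $\varphi$ chooses an allocation $\varphi(\Gamma)$ in each economy, and it has one of the three properties above if all its choices do. It is \emph{strategy-proof} if no agent can ever obtain a better assignment by misreporting her preference. It is \emph{independent of unwanted objects} if deleting an object that no agent lists never changes the allocation.

\subsection{Consistency and weak consistency}

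A group $S\subseteq I$ is \emph{self-feasible} under $\mu$ if $C_o\subseteq S$ for every object $o\in O$ assigned to a member of $S$. Suppose that a nonempty self-feasible group $S\neq I$ departs with its assignments. Following Zhang (2025), the \emph{reduced economy} $\Gamma(\mu,I\setminus S)$ consists of the other agents and objects, with preferences restricted accordingly. The owners of a remaining object $o$ are $C_o\setminus S$ if this set is nonempty, and $I\setminus S$ otherwise.

\begin{definition}
A mechanism $\varphi$ is \textbf{weakly consistent} if the following holds for every economy $\Gamma$, with $\mu=\varphi(\Gamma)$, and every nonempty $S\neq I$ that is self-feasible under $\mu$: each object that $\mu$ assigns to an agent outside $S$ is assigned to some agent by $\varphi(\Gamma(\mu,I\setminus S))$.
\end{definition}

The mechanism is \emph{consistent} if every remaining agent always keeps her very assignment. Weak consistency asks far less. It allows any reshuffling among the remaining agents that creates no new vacancy.

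\begin{remark}[Sufficient conditions]
Suppose that an individually rational and non-wasteful mechanism never makes a remaining agent worse off after a self-feasible departure. Then it is weakly consistent. Indeed, each agent whose assignment changes receives a better object, which by non-wastefulness was held by another such agent. These agents therefore permute their objects. Likewise, if a consistent multi-valued solution uses the same objects in all the allocations it recommends for an economy, then each of its selections is weakly consistent.
\end{remark}

\subsection{Owner-first deferred acceptance}

A \emph{ranking system} $\rhd=(\rhd_o)_{o\in\mathcal O}$ gives each potential object a linear order on $\mathcal I$. In an economy, agent $i$ has \emph{priority} over agent $j$ at $o$ if
\begin{itemize}
\item $i$ owns $o$ and $j$ does not, or
\item both or neither of them own $o$, and $i\rhd_o j$.
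\end{itemize}
A departure never changes the priority between two remaining agents. Their ownership of a remaining object either stays as it was or passes from neither owning it to both owning it.

\begin{definition}
The \textbf{owner-first DA mechanism} $\mathrm{DA}^{\rhd}$ proceeds in rounds. Each agent applies to the best object on her list that has not rejected her, if there is one. Each object rejects all its applicants except the one with highest priority. When no rejection occurs, the current applications become final.
\end{definition}

An allocation is \emph{stable} if it is individually rational and non-wasteful, and no agent prefers an object to her assignment while having priority there over its holder. We use three classical facts about one-to-one matching with fixed strict priorities. The DA outcome is stable (Gale and Shapley, 1962). DA is strategy-proof for the applicants (Dubins and Freedman, 1981; Roth, 1982). All stable allocations assign the same set of objects (Gale and Sotomayor, 1985).

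\begin{example}[A priority cannot be traded]\label{ex:market}
Agents $1$, $2$, and $3$ privately own $a$, $b$, and $c$, respectively, and $3\rhd_a2$. Their lists are as follows.
\[
\begin{array}{ccc}
\succ_1&\succ_2&\succ_3\\ \hline
b&a&a\\
a&b&c\\
c&c&b
\end{array}
\]
Under TTC, agents $1$ and $2$ swap. Under $\mathrm{DA}^{\rhd}$, agent $3$ displaces $2$ at $a$, so $2$ reclaims $b$, and then $1$ reclaims $a$. Every agent ends with her own object.
\end{example}

\section{From ownership to priority}\label{sec:main}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
A mechanism on $\mathcal E$ is individually rational, non-wasteful, strategy-proof, independent of unwanted objects, and weakly consistent if and only if it equals $\mathrm{DA}^{\rhd}$ for some ranking system $\rhd$. The ranking system is unique.
\end{theorem}

We call these five properties \emph{the axioms}. They determine what ownership confers. Each owner, acting alone, can exclude every non-owner from the object, although individual rationality promised her nothing unless she was its only owner. But she cannot pass this right to anyone else or use it to pay for another object. Owners exchange objects only when nobody with higher priority stands in the way.

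\begin{remark}[The role of the axioms]
Serial dictatorship satisfies all the axioms except individual rationality. TTC with owner-first priorities satisfies all except weak consistency. For two further examples, give all objects one ranking, headed by agents $h$ and $j$ in that order. Run owner-first DA, but interchange $h$ and $j$ in the ranking whenever both are present and $h$ owns an object that $j$ does not. This mechanism violates only independence of unwanted objects. If the interchange occurs only when $h$ also lists such an object, the mechanism violates only strategy-proofness. Both mechanisms are weakly consistent, because no self-feasible departure changes the priorities among those who remain. We do not know whether non-wastefulness follows from the other four axioms.
\end{remark}

\subsection{Why co-ownership prevents trade}

Suppose that $j$ and $h$ each want only the object $y$. Trade requires that a third agent $i$ can influence which of them gets it. For instance, $i$ may own $y$ and want something that belongs to $j$. The proof shows that no such influence is possible.

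Add an agent $k$ and two objects $b$ and $c$. Agent $k$ privately owns $c$ and has the list $(b,c)$, and agent $i$ now ranks $c$ first. We call this construction a \emph{relay}. Suppose that an agent who loses $y$ can fall back on $b$. Then her loss makes $k$ keep $c$, so $i$ does not get $c$. By strategy-proofness, nothing that $i$ ranks below $c$ can change this, and by non-wastefulness the loser must then still hold $b$. Once $k$ departs with $c$, the lower part of $i$'s ranking becomes her whole ranking. Hence the same agent loses $y$ in the original economy, whatever $i$ reports.

The argument needs $b$ to be available to whichever agent loses. Under simple ownership, a mechanism can prevent this. If $b$ is private to one of the two, it can make her the winner. If $b$ is public, it can move $k$ ahead of the loser. Co-ownership lets us give $b$ to $j$ and $h$ together.

One difficulty remains, because the axioms do not say that a co-owner of $b$ prevails over the outsider $k$. We overcome it by using relays three times. First, we settle conflicts over an object whose private owner abstains. Here the winner can depart, which leaves the loser as the private owner of $b$. Second, we use such an object in the role of $b$ to settle every conflict whose winner outranks some potential newcomer. Third, we choose $k$ to be an agent who does outrank a newcomer. By the second step she cannot prevail over an owner of $b$, and this settles all conflicts.

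\section{A single shared object}\label{sec:one}

Economies with simple ownership remain so under departures, so the axioms can be imposed on them alone. There they are compatible with trade. Fix a linear order on $\mathcal I$ and define YRMH-IGYT in its TTC form. Each remaining agent points to her best remaining option. Each remaining object points to its private owner if it has one and she remains, and otherwise to the highest remaining agent. An agent pointing to $o^*$ forms a cycle by herself. Cycles are cleared one at a time, and each member receives what she points to.

\begin{proposition}\label{prop:simple}
On economies with simple ownership, YRMH-IGYT satisfies the axioms and is Pareto efficient and consistent.
\end{proposition}

This is essentially known. S\"onmez and \"Unver (2010) prove consistency for a somewhat different class of departures, and the appendix checks it for ours.

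Now let $\mathcal E_1$ consist of the economies that have at most one shared object, which must have exactly two owners. This domain is also closed under departures, changes of preferences, and deletion of objects.

\begin{theorem}\label{thm:one}
If a mechanism on $\mathcal E_1$ satisfies the axioms, then there is a ranking system $\rhd$ such that the mechanism equals $\mathrm{DA}^{\rhd}$ in every economy with simple ownership.
\end{theorem}

The cost of a shared object therefore cannot be confined to the economies that contain it.

\begin{corollary}\label{cor:notrade}
Let $\varphi$ satisfy the axioms on $\mathcal E_1$ or on $\mathcal E$.
\begin{enumerate}
\item There is a three-agent housing market in which $\varphi$ leaves two agents with their own objects although both prefer to swap.
\item For each $n\ge2$, there are $n$ agents with one private object each, and one further agent who owns nothing, with the following property. Whenever each owner lists her own object and the further agent lists all $n$ objects, $\varphi$ gives every owner her own object and gives the further agent nothing.
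\item The mechanism $\varphi$ is not consistent.
\end{enumerate}
\end{corollary}

In the second statement, every owner may rank her own object last on her list while some allocation gives every owner her first choice. The third statement explains why Theorem~\ref{thm:main} is stated with weak consistency: with full consistency, no mechanism remains.

\section{An impossibility result without incentives}\label{sec:impossible}

Theorem~\ref{thm:main} keeps strategy-proofness and finds that efficiency must go. The next result shows that efficiency must go in any case. It uses neither strategy-proofness nor independence of unwanted objects.

\begin{theorem}\label{thm:impossible}
No mechanism on $\mathcal E$ is individually rational, Pareto efficient, and weakly consistent.
\end{theorem}

The proof takes three pairs of co-owners and lets them compete, two pairs at a time, for one object. It shows that a pair that wins one of its two contests must win the other. Victories thus come in twos, but there are three contests.

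Zhang (2025) shows that the consistent exclusion core and the rectified core are consistent solutions, and both are nonempty, individually rational, and Pareto efficient. By Theorem~\ref{thm:impossible}, no selection from either of them, or from any other individually rational and efficient solution, is even weakly consistent.

\section{Conclusion}\label{sec:conclusion}

Under simple ownership, a designer who wants a strategy-proof mechanism that is coherent across populations may treat claims either as property or as priorities. Co-ownership takes this choice away. Under our axioms she must use deferred acceptance, and her only freedom is the order in which each object breaks ties (Theorem~\ref{thm:main}). The possibility of one object with two owners forces this even in purely private markets (Theorem~\ref{thm:one}). If she insists on efficiency and individual rationality, she must accept that a group leaving with its own objects can put other objects out of use (Theorem~\ref{thm:impossible}).

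Two questions are left open. Our proofs use the freedom to declare objects unacceptable, and we do not know which mechanisms survive when all objects must be listed. We also do not know how much trade a strategy-proof mechanism can permit when consistency is required only of a multi-valued solution from which it selects.

\appendix
\section{Appendix: Proofs}

\subsection{Proofs of results in Section~\ref{sec:main}}

\paragraph{Sufficiency.}
The mechanism $\mathrm{DA}^{\rhd}$ is stable and strategy-proof, and an object that nobody lists plays no part in it. A self-feasible departure leaves the priorities among the remaining agents unchanged. The restriction of the outcome is therefore stable in the reduced economy. (It is individually rational there because a private owner has top priority.) So it assigns the same objects as the DA outcome of the reduced economy, which gives weak consistency.

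\paragraph{Conventions for necessity.}
Let $\varphi$ satisfy the axioms. What an agent ``receives'' always refers to $\varphi$. We use the following facts throughout.
\begin{itemize}
\item[(F1)] If an agent receives $o$, she also receives it under any report that ranks $o$ first. In particular, whether she receives her first choice does not depend on the rest of her report.
\item[(F2)] If an agent prefers $o$ to her assignment, she receives nothing when she lists only $o$.
\item[(F3)] Suppose that a self-feasible group departs, and that a remaining agent holds an object that no other remaining agent lists. Then she receives it in the reduced economy.
\end{itemize}
Since agents receive only objects they list, (F1) and (F2) follow from strategy-proofness and (F3) from weak consistency.

We will add new agents and objects to economies that have at least two agents. New objects go to the bottom of the ranking of every agent who is not said to list them. A new agent becomes an owner of the public objects, which thus stay public, and of no other existing object. Her departure therefore restores the former owner sets. When we replace a list and say nothing more, unlisted objects are ranked arbitrarily.

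For distinct agents $j,h$ and an object $y$, consider the economy with these two agents and the single public object $y$, which both list. Exactly one of them receives $y$. Write $j\rhd_y h$ if it is $j$. Define priority from $\rhd$ as in Section~\ref{sec:prelim}; we do not need transitivity until the last step. Neither additions nor departures change the priority between two agents who stay.

A \emph{duel} over $y$ is an economy together with distinct agents $j$ and $h$, each of whom lists only $y$, such that $j$ receives $y$. We call $j$ the \emph{winner}, $h$ the \emph{loser}, and all other agents \emph{third parties}. The duel is \emph{isolated} if no third party lists $y$. It is \emph{regular} if the winner has priority over the loser at $y$. The main task is to prove that every duel is regular.

A nonempty group is \emph{settled} if it has the same assignments in all individually rational and non-wasteful allocations, and is self-feasible under them. A group of abstainers is settled.

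\begin{lemma}[Losses persist]\label{lem:persist}
Suppose that $h$ lists only $y$ and receives nothing in $\Gamma$, and that $S$ is a settled group not containing $h$. Then $h$ receives nothing after $S$ departs.
\end{lemma}

\begin{proof}
If $y$ leaves with $S$, there is nothing to prove. Otherwise, add a new object $e$ private to $h$, and then move it to second place in her ranking. By independence and (F1), she does not receive $y$. By individual rationality, she receives $e$. Replacing $e$ by $o^*$ in this outcome gives an individually rational and non-wasteful allocation of $\Gamma$. Hence $S$ has the same assignments as in $\Gamma$ and is self-feasible.

Let $S$ depart. By (F3), agent $h$ keeps $e$, so she does not receive $y$. Move $e$ back to the bottom of her ranking and delete it. By (F1) and independence, she still does not receive $y$. The resulting economy is the reduction of $\Gamma$ after $S$ departs.
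\end{proof}

\begin{lemma}\label{lem:base}
A duel in which every third party abstains is regular.
\end{lemma}

\begin{proof}
Let the third parties, if any, depart, and delete all objects other than $y$. By Lemma~\ref{lem:persist} and independence, $h$ receives nothing, so $j$ receives $y$. If $y$ is now public, then $j\rhd_y h$ by definition. If it is private, then individual rationality shows that its owner is $j$. In both cases $j$ has priority over $h$.
\end{proof}

\paragraph{Relays.}
Let $i$ be an agent of $\Gamma$ and let $B$ be a nonempty set of agents of $\Gamma$. To \emph{install a relay on $i$ with owners $B$} is to form the following economy $\Gamma'$. Add a new agent $k$ and new objects $b$ and $c$, with
\[
C_b=B,\qquad C_c=\{k\}.
\]
Give $k$ the list $(b,c)$, and replace the list of $i$ by $(c)$.

Suppose that an agent $\ell\neq i$ of $\Gamma$ lists only $y$. Let $\Gamma'[\ell]$ be $\Gamma'$ with $b$ moved to second place in her ranking, so that her list is $(y,b)$. The relay is \emph{open to $\ell$} if she receives $y$ or $b$ in $\Gamma'[\ell]$.

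\begin{lemma}[Relay lemma]\label{lem:relay}
In this setting:
\begin{itemize}
\item[(a)] Suppose that the relay is open to $\ell$ and that $\ell$ does not receive $y$ in $\Gamma'$. Then she does not receive $y$ in $\Gamma$, nor in any economy obtained from $\Gamma$ by changing the preference of $i$.
\item[(b)] Suppose that the relay is not open to $\ell$. Then changing the lists of $\ell$ and $k$ in $\Gamma'$ to $(b)$ gives a duel over $b$ with winner $k$ and loser $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (F1), $\ell$ does not receive $y$ in $\Gamma'[\ell]$, so she receives $b$. By individual rationality $k$ receives $c$. Thus $i$ does not receive $c$.

Let $\succ'_i$ be any preference over the objects of $\Gamma$ and $o^*$. In $\Gamma'[\ell]$, let $i$ instead rank $c$ first, $b$ last, and everything else according to $\succ'_i$. By (F1), she still does not receive $c$. By non-wastefulness $c$ is assigned, and it goes to $k$, the only other agent who lists it. Since $k$ prefers $b$, object $b$ is assigned too, and it goes to $\ell$, the only other agent who lists it.

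Agent $k$ is self-feasible. Let her depart with $c$. By (F3), $\ell$ keeps $b$ and so does not receive $y$. Move $b$ back to the bottom of her ranking and delete it. By (F1) and independence, she still does not receive $y$. The resulting economy is $\Gamma$ with $\succ'_i$ as the preference of $i$.

(b) Agent $\ell$ receives nothing in $\Gamma'[\ell]$. By (F2), she receives nothing when she lists only $b$. Then $k$ receives $b$ by non-wastefulness. By (F1), $k$ still receives $b$ when she lists only $b$.
\end{proof}

We often use part (a) in its contrapositive form: \emph{the winner of a duel still wins after a relay that is open to her is installed on a third party.}

\begin{lemma}[Isolation]\label{lem:isolate}
Every duel can be replaced by an isolated duel with the same object $y$, the same winner and loser, and the same priority between them, in which every object other than $y$ is private. If $y$ is private or public, it remains so. If $y$ is private to an abstainer, it remains private to that abstainer.
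\end{lemma}

\begin{proof}
Install a relay with owners $\{j\}$ on each of the original third parties who do not abstain, one at a time. Each relay is open to the winner $j$ by individual rationality, so $j$ still wins. In the end no third party lists an original object. Delete the original objects other than $y$.
\end{proof}

\begin{lemma}\label{lem:both}
In an isolated duel, suppose that some relay on a third party $i$ is open to both the winner $j$ and the loser $h$. Then $j$ still wins the original duel if $i$ abstains.
\end{lemma}

\begin{proof}
Since the relay is open to $j$, she receives $y$ in $\Gamma'$. So $h$ does not. Since the relay is open to $h$, Lemma~\ref{lem:relay}(a) shows that $h$ does not receive $y$ when $i$ abstains in $\Gamma$. Only $j$ and $h$ list $y$, so $j$ receives it.
\end{proof}

\begin{claim}\label{cl:one}
A duel over an object that is private to an abstainer is regular.
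\end{claim}

\begin{proof}
Let $z$ be the abstainer who owns $y$. By Lemma~\ref{lem:isolate}, assume that the duel is isolated. Install a relay with owners $\{j,h\}$ on a third party $i$ who does not abstain. We show that it is open to both $j$ and $h$.

Suppose that it is not open to $\ell\in\{j,h\}$, and let $w$ be the other of the two. In the economy of Lemma~\ref{lem:relay}(b), $\ell$ lists only $b$ and receives nothing. There $w$ is the only agent who lists $y$, so $\{z,w\}$ is settled, with $w$ receiving $y$. By Lemma~\ref{lem:persist}, $\ell$ receives nothing after this group departs. But she is then the private owner of $b$, which contradicts individual rationality.

By Lemma~\ref{lem:both}, $j$ still wins when $i$ abstains. Repeat the argument until all third parties abstain, and apply Lemma~\ref{lem:base}.
\end{proof}

\begin{claim}\label{cl:two}
A duel with winner $j$ is regular if there are an agent $k$ and an object $b$, both outside the economy, such that $j\rhd_b k$.
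\end{claim}

\begin{proof}
Isolate the duel by Lemma~\ref{lem:isolate}, without using $k$ or $b$. We argue by induction on the number of third parties in the isolated duel. If there are none, Lemma~\ref{lem:base} applies. Otherwise, let $i$ be one of them.

Add a new abstainer $z\neq k$. Agent $j$ still wins, for otherwise Lemma~\ref{lem:persist} would make her lose after $z$ departs. Install a relay on $i$ with owners $\{z\}$, using the given $k$ and $b$. This relay is open to $j$. If it were not, Lemma~\ref{lem:relay}(b) would give a duel over $b$ that $k$ wins against $j$. That duel is regular by Claim~\ref{cl:one}. This is impossible, because neither agent owns $b$ and $j\rhd_b k$.

Hence $j$ receives $y$ in $\Gamma'$, and $h$ receives nothing. In every individually rational and non-wasteful allocation of $\Gamma'$, agent $z$ receives nothing and agent $k$ receives $b$, which only she lists. Agent $i$ therefore receives $c$. Since $z$ privately owns $b$ and $k$ privately owns $c$, the group $\{z,k,i\}$ is settled. By Lemma~\ref{lem:persist}, $h$ receives nothing after it departs, so $j$ receives $y$. We now have an isolated duel with one third party fewer, whose economy contains neither $k$ nor $b$. It is regular by induction, and the priority between $j$ and $h$ has not changed.
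\end{proof}

\begin{claim}\label{cl:three}
Every duel is regular.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:isolate}, assume that the duel is isolated. Let $i$ be a third party who does not abstain. Take a new object $d$ and two new agents, and name the agents $k$ and $k'$ so that $k\rhd_d k'$. Install a relay on $i$ with owners $\{j,h\}$, using agent $k$ and objects $b,c$ different from $d$. Neither $k'$ nor $d$ is added to the economy.

Suppose that the relay is not open to some $\ell\in\{j,h\}$. Lemma~\ref{lem:relay}(b) gives a duel over $b$ that $k$ wins against $\ell$. Since $k\rhd_d k'$, that duel is regular by Claim~\ref{cl:two}. This is impossible, because $\ell$ owns $b$ and $k$ does not.

So the relay is open to both agents. By Lemma~\ref{lem:both}, $j$ still wins when $i$ abstains. Repeat until all third parties abstain, and apply Lemma~\ref{lem:base}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
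Each relation $\rhd_y$ is complete and asymmetric. Consider any three agents who all list a single public object $y$. By Claim~\ref{cl:three}, its recipient is $\rhd_y$-above both of the others. So $\rhd_y$ has no cycle of length three and is a linear order. Thus $\rhd$ is a ranking system. It is the only one whose DA mechanism agrees with $\varphi$ on the two-agent economies that define it.

Suppose that $\varphi$ and $\mathrm{DA}^{\rhd}$ differ in some economy. Keeping its agents, objects, and owners fixed, choose a preference profile at which they differ and the total length of the lists is smallest. Take any agent whose two assignments differ, and let $o$ be the better one. If she lists only $o$, then by (F1) and (F2), which hold for both mechanisms, she receives $o$ from one and nothing from the other. By minimality, she already lists only $o$.

Let $y$ be the object listed by one such agent. By non-wastefulness, both mechanisms assign $y$, and they assign it to different agents. Say that $\varphi$ gives it to $j$ and $\mathrm{DA}^{\rhd}$ gives it to $h$. Each of $j$ and $h$ has different assignments under the two mechanisms, so each lists only $y$. By Claim~\ref{cl:three}, $j$ has priority over $h$ at $y$. But $j$ receives nothing under $\mathrm{DA}^{\rhd}$, which contradicts stability.
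\end{proof}

\subsection{Proofs of results in Section~\ref{sec:one}}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
The mechanism is TTC for fixed strict priorities. It is therefore Pareto efficient and strategy-proof (P\'apai, 2000; Abdulkadiro\u{g}lu and S\"onmez, 2003). Since a cycle persists until it is cleared, the order of clearing does not matter. A private object stays available until its owner is cleared, which gives individual rationality. An unlisted object enters no cycle, which gives independence. It remains to prove consistency.

Let $\mu$ be the outcome, let $G_1,\dots,G_T$ be the sets of agents in the successive cycles, and let $S$ be self-feasible. We show by induction that the nonempty sets $G_t\setminus S$ can be cleared in the same order in the reduced economy, with the same assignments. At stage $t$, the objects available there are those available originally, less the assignments of $S$. So every $i\in G_t\setminus S$ points to $\mu(i)$. The case of an agent pointing to $o^*$ is immediate.

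Suppose that every object in the cycle points to its private owner. By self-feasibility, $G_t$ is contained in $S$ or disjoint from it. In the second case it is still a cycle.

Otherwise, write the cycle as $i_1,\dots,i_m$, where $i_1$ is the highest remaining agent, $i_{r+1}$ privately owns $\mu(i_r)$ for $r<m$, and $\mu(i_m)$ has no remaining private owner. For $r<m$, $i_r\in S$ implies $i_{r+1}\in S$. Thus $G_t\setminus S$ is empty or equals $\{i_1,\dots,i_q\}$ for some $q$. In the second case, $i_1$ is still the highest remaining agent in the reduced economy, and $\mu(i_q)$ points to her. Again we have a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply the proof of Theorem~\ref{thm:main} to an economy with simple ownership. Its completion, including the proof of transitivity, needs Claim~\ref{cl:three} only for duels with simple ownership. We check that the proof of this case never leaves $\mathcal E_1$.

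Adding agents or private objects creates no shared object, and neither do departures, deletions, or changes of preferences. A shared object is created only by a relay with owners $\{j,h\}$, and it has two owners. Such relays occur in Claims~\ref{cl:one} and~\ref{cl:three}. In Claim~\ref{cl:one} the contested object is private, and in our case of Claim~\ref{cl:three} it is private or public. Both proofs begin with Lemma~\ref{lem:isolate}, after which every other object is private. So each such relay is installed in an economy with simple ownership. Lemma~\ref{lem:both} returns to that ownership structure before the next one is installed. Hence no economy in the argument has more than one shared object.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notrade}]
By Theorem~\ref{thm:one}, $\varphi$ equals some $\mathrm{DA}^{\rhd}$ under simple ownership. For the first statement, name three agents so that $3\rhd_a2$ and use Example~\ref{ex:market}.

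For the second, fix $n+1$ agents. Since $\mathcal O$ is infinite, one of them, $g$, is the $\rhd_o$-highest of these agents for at least $n$ objects $o$. Make $n$ such objects the private objects of the other $n$ agents, one each. By individual rationality every owner receives an object, so $g$ receives nothing. By stability, each object is held by an agent with priority over $g$, and only its owner has that priority.

For the third, take $n=2$ and let each owner prefer the other's object to her own. They keep their own objects while $g$ is present. Agent $g$ is self-feasible, and after she departs DA lets them swap.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:impossible}}

Steps 1 and 2 below adapt the five-agent example behind the impossibility theorem of Zhang (2025), who credits a version of it to Tan and Zhuang.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
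Suppose that $\varphi$ has the three properties. It is then non-wasteful and satisfies (F3). Take three disjoint pairs of agents $P_1,P_2,P_3$ and seven objects $a,c_1,c_2,c_3,e_1,e_2,e_3$. The owners of $c_p$ are $P_p$. Throughout, every agent ranks her unlisted objects according to one fixed order.

For distinct $p$ and $q$, let $\Gamma_{pq}=\Gamma_{qp}$ be the economy with agents $P_p\cup P_q$ and objects $a,c_p,c_q,e_p,e_q$, of which $a,e_p,e_q$ are public. Both members of $P_p$ have the list $(a,c_p,e_p)$, and both members of $P_q$ have the list $(a,c_q,e_q)$. Object $a$ is assigned. Say that $p$ \emph{defeats} $q$ if it goes to a member of $P_p$.

Suppose that $p$ defeats $q$, and let $r$ be the third index. We show that $p$ defeats $r$. Consider the economy $\Gamma$ with all three pairs, all seven objects, and an abstainer $z$ who privately owns $a,e_1,e_2,e_3$. The lists are as follows.
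\[
\begin{array}{ccc}
P_p&P_q&P_r\\ \hline
a&a&c_q\\
c_p&c_q&a\\
e_p&e_q&c_r\\
&&e_r
\end{array}
\]

\emph{Step 1: $c_q$ goes to a member of $P_q$.} Suppose not. At most one member of $P_q$ receives $a$, and only members of $P_q$ list $e_q$. By non-wastefulness, some $i'\in P_q$ receives $e_q$. Her partner $i$ receives $a$ or nothing, so $\{z,i\}$ is self-feasible. After this group departs, $i'$ keeps $e_q$ by (F3). But she now privately owns $c_q$, which she prefers. This contradicts individual rationality.

\emph{Step 2: $a$ does not go to a member of $P_r$.} Otherwise she and the holder of $c_q$ would both gain from swapping, which contradicts Pareto efficiency. By non-wastefulness, the members of $P_r$ therefore receive $c_r$ and $e_r$.

\emph{Step 3: $a$ goes to a member of $P_p$.} Otherwise the members of $P_p$ receive $c_p$ and $e_p$. The group $P_r\cup\{z\}$ is self-feasible, and its departure leaves $\Gamma_{pq}$. By weak consistency, $c_p$ and $e_p$ are both assigned there, necessarily to the two members of $P_p$. This contradicts the assumption that $p$ defeats $q$.

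\emph{Step 4: $p$ defeats $r$.} By Steps 1 and 3 and non-wastefulness, the members of $P_q$ receive $c_q$ and $e_q$. So $P_q\cup\{z\}$ is self-feasible, and its departure leaves $\Gamma_{pr}$. By weak consistency, $c_r$ and $e_r$ are both assigned there, necessarily to the two members of $P_r$. Hence $a$ goes to a member of $P_p$.

Each index thus defeats either both of the others or neither, so the total number of victories is even. But each of $\Gamma_{12}$, $\Gamma_{13}$, and $\Gamma_{23}$ produces exactly one victory, a contradiction.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abdulkadiro\u{g}lu, A. and T. S\"onmez (1999). House allocation with existing tenants. \emph{Journal of Economic Theory} 88, 233--260.

Abdulkadiro\u{g}lu, A. and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93, 729--747.

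Alcalde, J. and S. Barber\`a (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4, 417--435.

Balbuzanov, I. and M. H. Kotowski (2019). Endowments, exclusion, and exchange. \emph{Econometrica} 87, 1663--1692.

Combe, J., O. Tercieux, and C. Terrier (2022). The design of teacher assignment: Theory and evidence. \emph{Review of Economic Studies} 89, 3154--3222.

Dubins, L. E. and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.

Ehlers, L. and B. Klaus (2014). Strategy-proofness makes the difference: Deferred-acceptance with responsive priorities. \emph{Mathematics of Operations Research} 39, 949--966.

Ehlers, L. and B. Klaus (2016). Object allocation via deferred-acceptance: Strategy-proofness and comparative statics. \emph{Games and Economic Behavior} 97, 128--146.

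Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

Gale, D. and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 223--232.

Guillen, P. and O. Kesten (2012). Matching markets with mixed ownership: The case for a real-life assignment mechanism. \emph{International Economic Review} 53, 1027--1046.

Karakaya, M., B. Klaus, and J. C. Schlegel (2019). Top trading cycles, consistency, and acyclic priorities for house allocation with existing tenants. \emph{Journal of Economic Theory} 184, 104948.

Klaus, B., Y. Chen, and A. Tri\^eu (2026). Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems. arXiv:2610.04015.

Kojima, F. and M. Manea (2010). Axioms for deferred acceptance. \emph{Econometrica} 78, 633--653.

Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \emph{International Journal of Game Theory} 23, 75--83.

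P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68, 1403--1433.

Peleg, B. (1985). An axiomatization of the core of cooperative games without side payments. \emph{Journal of Mathematical Economics} 14, 203--214.

Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.

Shapley, L. and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.

S\"onmez, T. and M. U. \"Unver (2010). House allocation with existing tenants: A characterization. \emph{Games and Economic Behavior} 69, 425--445.

Thomson, W. (2011). Consistency and its converse: An introduction. \emph{Review of Economic Design} 15, 257--291.

Zhang, J. (2025). Consistency and the exclusion core under co-ownership. arXiv preprint, first posted November 2025.

\endgroup

\end{document}
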